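# Oscillation and chaos in the multiple futile cycle and the MAPK cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple futile cycle is the standard mass-action model of sequential, distributive phosphorylation at $n$ sites. Vassena recently proved that it has no Hopf bifurcation when $n=2$. We prove that for every $n\ge3$ it has supercritical Hopf bifurcations, stable limit cycles and hyperbolic horseshoes. At least $\lfloor (n+1)/4\rfloor$ stable limit cycles can coexist. We also prove that the Huang–Ferrell MAPK cascade has horseshoes. Part of the construction can be described in the cycle calculus of Angeli, Banaji and Pantea for second additive compounds.

## 1. The problem and the results

Write $A\overset{U}{\Rightarrow}B$ for the enzymatic step $A+U\rightleftharpoons UA\to B+U$. Each step has its own complex and three rate constants, listed in the order (binding, unbinding, catalysis). All kinetics are mass action.

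The **$n$-site futile cycle** $\mathcal F_n$ is
$$S_{i-1}\overset{E}{\Rightarrow}S_i,\qquad S_i\overset{F}{\Rightarrow}S_{i-1}\qquad(1\le i\le n).$$
The **MAPK cascade** of Huang and Ferrell [14] is
$$E_0\overset{I}{\Rightarrow}E,\quad E\overset{W}{\Rightarrow}E_0;\qquad S_{i-1}\overset{E}{\Rightarrow}S_i,\quad S_i\overset{F}{\Rightarrow}S_{i-1};\qquad M_{i-1}\overset{S_2}{\Rightarrow}M_i,\quad M_i\overset{V}{\Rightarrow}M_{i-1},$$
where $i=1,2$. It has no added feedback reactions.

The parameters of a network are its positive rate constants and conserved totals. The state space is the positive part of the corresponding stoichiometric class. Stability is always relative to that class.

### Previous results

The cycle $\mathcal F_1$ is globally convergent [2], and $\mathcal F_2$ can be bistable [12]. In general $\mathcal F_n$ can have $\lfloor n/2\rfloor+1$ stable equilibria. This "unlimited multistability" was found by Thomson and Gunawardena [21] and proved by Feliu, Rendall and Wiuf [10].

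Which phosphorylation networks oscillate is a long-standing question; see the survey [8]. Oscillations are known for other mechanisms, such as partly processive ones [20, 7] and non-sequential ones [16]. For $\mathcal F_n$ itself, the rigorous results have been negative:

- Wang and Sontag [23] proved generic convergence for $\mathcal F_2$ when the enzymes are scarce.
- Conradi, Feliu and Mincheva [6] excluded Hopf bifurcations in simplifications of $\mathcal F_2$.
- In August 2026, Vassena [22] gave a computer-assisted proof that $\mathcal F_2$ has no Hopf bifurcation.

To my knowledge, the existence of a periodic orbit of $\mathcal F_n$ had not been proved for any $n$.

For the MAPK cascade, oscillations were found numerically in [18] and proved by Hell and Rendall [13]. There is numerical evidence of chaos in MAPK models [24], but I know of no proof.

### New results

Consider the following properties of a smooth family of vector fields.

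- **(H)** Along some smooth parameter curve, an equilibrium undergoes a supercritical Hopf bifurcation. That is, a simple pair of eigenvalues crosses the imaginary axis with nonzero speed, all other eigenvalues have negative real part, and the first Lyapunov coefficient is negative.
- **(O$_k$)** For some parameter value there are at least $k$ hyperbolic attracting periodic orbits.
- **(C)** For some parameter value there is a horseshoe: a compact hyperbolic invariant set on which the flow is topologically equivalent to a suspension of the full shift on two symbols.

Property (C) implies positive topological entropy and infinitely many periodic orbits.

**Theorem 1.** For every $n\ge3$, the futile cycle $\mathcal F_n$ has (H), (C), and (O$_k$) with $k=\lfloor (n+1)/4\rfloor$.

Together with [2, 22], this shows that **$\mathcal F_n$ admits a Hopf bifurcation if and only if $n\ge3$.**

**Theorem 2.** The MAPK cascade has (H), (O$_1$) and (C).

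In both theorems, the stable cycles and the horseshoes occur on nonempty open sets of parameters.

### Method

Angeli, Banaji and Pantea [1] study Hopf bifurcation through the second additive compound $J^{[2]}$ of the Jacobian. Its eigenvalues are the sums $\lambda_i+\lambda_j$, $i<j$, and its graph describes two tokens moving on the graph of $J$.

A cycle of $J$ can lift to $J^{[2]}$ in two ways [1, §5]. In an *external* lifting, one token is parked off the cycle and the sign is preserved. In a *twisted* lifting, the tokens are exchanged and the sign is reversed.

We use slow species to turn the positive feedback behind bistability into a Hopf bifurcation, and to reach a triple zero eigenvalue. Both kinds of lifting appear in the resulting three-dimensional system (Section 3), which we then realise inside both networks (Sections 4 and 5).

Several ideas are borrowed. Combining a switch with slow feedback is classical [5]. Lifting bifurcations by singular perturbation is as in [12, 13, 10, 3]. Deducing chaos from a nilpotent singularity is as in [9].

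## 2. Tools

Throughout this section, $\mathcal P$ is one of (H), (O$_k$), (C). Each is witnessed by a compact set of states together with a point or a compact arc of parameters.

**Lemma 3 (persistence).**

(a) $\mathcal P$ is preserved by smooth changes of coordinates, by positive constant rescalings of time, and by perturbations of the family that are $C^5$-small near the witness.

(b) Consider
$$\dot u=\Phi(u,w,\mu,\varepsilon),\qquad \varepsilon\dot w=\Psi(u,w,\mu,\varepsilon),$$
with $\Phi,\Psi$ smooth up to $\varepsilon=0$. Suppose that at $\varepsilon=0$ the function $\Psi$ vanishes on a smooth graph $w=\varphi(u,\mu)$, and that $D_w\Psi$ is Hurwitz there. If the reduced family $\dot u=\Phi(u,\varphi(u,\mu),\mu,0)$ has $\mathcal P$, then so does the full family for all small $\varepsilon>0$, with a witness close to the graph.

*Proof.* Part (a) follows from the implicit function theorem, continuity of the quantities in (H), and structural stability of hyperbolic sets.

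For (b), treat $\mu$ as a slow variable. Over a compact neighbourhood of the witness, Fenichel's theorem [11] gives a locally invariant graph $w=\varphi_\varepsilon(u,\mu)$. It converges to $\varphi$ in $C^r$, for any prescribed finite $r$, and has an exponentially contracted invariant normal bundle. By (a), the flow on this graph has $\mathcal P$. The normal bundle adds only stable directions. In case (H), a centre manifold can be taken inside the graph, so the Lyapunov coefficient keeps its sign. ∎

The next lemma is an inheritance result of the kind developed in [3]. We include a proof because we need it for horseshoes too.

**Lemma 4 (enlargement).** If a network has $\mathcal P$, then so does the network obtained by either of the following operations.

- **(E1)** Replace a reaction $A+U\to B+U$ by $A\overset{U}{\Rightarrow}B$.
- **(E2)** Attach $A\overset{U}{\Rightarrow}B$ and $B\overset{V}{\Rightarrow}A$, where $A$ is an existing species and $B$ is new. Here $A,U,V$ are distinct, and $U,V$ may be existing or new.

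*Proof.* (E1) Let $p$ be the old rate constant. Use the constants $(2p,1/\varepsilon,1/\varepsilon)$ and put $[UA]=\varepsilon w$. As slow variables, use the old concentrations with $[A]$ and $[U]$ replaced by $[A]+[UA]$ and $[U]+[UA]$.

Binding and unbinding do not change these variables. Catalysis changes them by the old reaction vector, at rate $w$. So they stay in an old stoichiometric class. The fast equation is
$$\varepsilon\dot w=2p[A][U]-2w .$$
At $\varepsilon=0$ its derivative in $w$ is $-2$, and the reduced system is the old one. Apply Lemma 3(b).

(E2) Regard a new enzyme as an old species that takes part in no reaction. Give $A+U\to UA$ the rate constant $1$, and the other five new reactions the constant $1/\varepsilon$. Put $([UA],[B],[VB])=\varepsilon(w_1,w_2,w_3)$. As slow variables, replace $[A],[U],[V]$ by
$$[A]+[UA]+[B]+[VB],\qquad [U]+[UA],\qquad [V]+[VB].$$
The new reactions do not change the slow variables, so the reduced system is the old one. The fast equations are
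$$\varepsilon\dot w_1=[A][U]-2w_1,\qquad \varepsilon\dot w_2=w_1+w_3-[V]w_2,\qquad \varepsilon\dot w_3=[V]w_2-2w_3 .$$
At $\varepsilon=0$ their zero is $w_1=w_3=[A][U]/2$, $w_2=[A][U]/[V]$, which is positive. Their Jacobian is block triangular, with blocks $-2$ and $\begin{pmatrix}-[V]&1\\ [V]&-2\end{pmatrix}$. Both are Hurwitz, so Lemma 3(b) applies. ∎

We also use two published results.

**Theorem A** (Ibáñez–Rodríguez [15]; see also [4]). Let $b_1,b_2,b_3$ be real with $b_1\ne0$. There are arbitrarily small $(\mu_1,\mu_2,\mu_3)$ for which
$$x'''=\mu_1+\mu_2x'+\mu_3x''+x^2+b_1xx'+b_2xx''+b_3(x')^2$$
has a Shilnikov orbit. This is an orbit homoclinic to an equilibrium with eigenvalues $\lambda$ and $\xi\pm i\omega$, where $\omega\neq0$, $\lambda\xi<0$ and $|\xi|<|\lambda|$.

This is a special case of their theorem on generic unfoldings of the codimension-three nilpotent singularity. The displayed equation is already in the normal form for such unfoldings.

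**Theorem B** (Shilnikov [19]). A smooth vector field on $\mathbb R^3$ with a Shilnikov orbit has a horseshoe in every neighbourhood of the homoclinic loop.

## 3. A three-dimensional system and its second compound

For a real polynomial $R$, consider
$$X'=R(X)-Y+Z,\qquad Y'=\alpha X-\kappa Y,\qquad Z'=\beta Y-\kappa Z. \tag{L}$$
For odd $n\ge3$, let $\mathcal L_n$ be the family of these systems with
$$R(X)=-X^n+\text{lower terms},\qquad \alpha>0,\qquad 0<\beta<\kappa .$$

Put $a=R'(X)$. The Jacobian, and its second compound in the basis $e_1\wedge e_2,\ e_1\wedge e_3,\ e_2\wedge e_3$, are
$$J=\begin{pmatrix}a&-1&1\\ \alpha&-\kappa&0\\0&\beta&-\kappa\end{pmatrix},\qquad J^{[2]}=\begin{pmatrix}a-\kappa&0&-1\\ \beta&a-\kappa&-1\\0&\alpha&-2\kappa\end{pmatrix}.$$
The characteristic polynomial of $J$ is
$$\chi(\lambda)=(\lambda-a)(\lambda+\kappa)^2+\alpha(\lambda+\kappa)-\alpha\beta=\lambda^3+c_1\lambda^2+c_2\lambda+c_3 ,$$
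with $c_1=2\kappa-a$ and $c_2=\kappa^2-2a\kappa+\alpha$. The two relevant determinants are
$$\begin{aligned}c_3&=\det(-J)=\kappa(\alpha-a\kappa)-\alpha\beta,\\ \Delta&:=\det(-J^{[2]})=(\kappa-a)\big(2\kappa(\kappa-a)+\alpha\big)+\alpha\beta .\end{aligned}\tag{1}$$

Both liftings of [1] appear here. The loop $a$ lifts externally and competes with the decay rate $\kappa$ of the parked token. The positive cycle $1\to2\to3\to1$ has the twisted, negative lifting $12\to13\to23\to12$. Its weight $\alpha\beta$ therefore enters the two determinants with opposite signs.

**Lemma 5.** Let $\alpha,\kappa>0$ and $\beta\ge0$.

1. If $a<\kappa$, then $J$ has no nonzero imaginary eigenvalue.
2. Suppose that along a curve of equilibria $\Delta$ has a simple zero at which $c_1,c_3>0$. Then a simple pair crosses the imaginary axis with nonzero speed, and the third eigenvalue is negative.
3. $J$ is nilpotent exactly when $(a,\alpha,\beta)=(2\kappa,\,3\kappa^2,\,\kappa/3)$.

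*Proof.* We have $\Delta=-\prod_{i<j}(\lambda_i+\lambda_j)$. If $a<\kappa$, then $\Delta>0$ by (1), which proves part 1.

In part 2, label the eigenvalues so that $\lambda_1+\lambda_2=0$ at the zero. Then $\lambda_3=-c_1<0$ and $\lambda_1\lambda_2=c_3/c_1>0$, so the pair is imaginary and nonzero. Nearby, $\Delta=-2\operatorname{Re}\lambda_1\,|\lambda_1+\lambda_3|^2$, so $\operatorname{Re}\lambda_1$ has a simple zero.

For part 3, solve $c_1=0$, $c_2=0$, $c_3=0$ in turn. ∎

Part 1 dictates the scaling used later: the variables $Y,Z$ must relax no faster than the positive feedback grows.

**Proposition 6.** The family $\mathcal L_3$ has (H) and (C). For every $k\ge1$, the family $\mathcal L_{4k-1}$ has (O$_k$).

*Proof.* Scaling $X,Y,Z$ by a common positive factor turns any negative leading coefficient of $R$ into $-1$, and leaves $\alpha,\beta,\kappa$ unchanged. So a negative leading coefficient suffices.

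**(H).** Take $R=aX-X^3$, $\kappa=1$, $\alpha=2$, and at first $\beta=0$. At the origin, (1) gives $\Delta=2(1-a)(2-a)$. This has a simple zero at $a=1$, where $c_1=c_3=1$, so Lemma 5(2) applies.

At $a=1$ the invariant plane $Z=0$ is a centre manifold. Eliminating $Y$ on it gives
$$X''+X=-3X^2X'-X^3 .$$
There are no quadratic terms, and averaging gives $\varrho'=-\tfrac38\varrho^3+\cdots$ for the amplitude $\varrho$. Hence the first Lyapunov coefficient is negative. By Lemma 3(a), (H) persists for small $\beta>0$.

**(C).** We unfold the nilpotent point of Lemma 5(3). Take $\kappa=1$ and
$$R=\mu_1+aX+X^2,\qquad a=2+\mu_3,\qquad \alpha=3+2\mu_3-\mu_2,\qquad \beta=1-a/\alpha .$$
For small $\mu$ we have $\alpha>0$, and $\beta$ is close to $1/3$. With this constant $a$, we get $\chi(\lambda)=\lambda^3-\mu_3\lambda^2-\mu_2\lambda$.

Let $D$ denote differentiation in time. Then $(D+1)Y=\alpha X$ and $(D+1)^2Z=\alpha\beta X$. Applying $(D+1)^2$ to the first equation of (L) gives $\chi(D)X=\mu_1+(D+1)^2X^2$, that is,
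$$X'''=\mu_1+\mu_2X'+\mu_3X''+X^2+4XX'+2XX''+2(X')^2 .\tag{2}$$
The map $(X,Y,Z)\mapsto(X,X',X'')$ is a global diffeomorphism. Indeed,
$$X'-R(X)=-Y+Z,\qquad X''-R'(X)X'+\alpha X=(1+\beta)Y-Z,$$
and this linear system for $(Y,Z)$ has determinant $-\beta\ne0$.

By Theorems A and B, equation (2) has a horseshoe for some small $\mu$, and hence so does (L). Fix this $\mu$ and add $-\eta X^3$ to $R$, with $\eta>0$ small. The horseshoe persists by Lemma 3(a).

**(O$_k$).** We use the classical construction for Liénard equations [17]. Consider the planar system $X'=\eta R_0(X)-Y$, $Y'=X$. In polar coordinates, its return map on $\tfrac12\le\varrho\le2k$ is
$$\varrho\mapsto\varrho+\eta N(\varrho)+O(\eta^2),\qquad N(\varrho)=\int_0^{2\pi}R_0(\varrho\cos\vartheta)\cos\vartheta\,d\vartheta ,$$
with a smooth remainder. The map $R_0\mapsto N$ multiplies each odd monomial by a positive constant. So there is an odd polynomial $R_0$ of degree $4k-1$, with negative leading coefficient, such that
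$$N(\varrho)=-\varrho\prod_{j=1}^{2k-1}(\varrho^2-j^2).$$
At the $k$ zeros $1,3,\dots,2k-1$ we have $N'<0$. For small $\eta>0$ they give $k$ hyperbolic attracting cycles.

Fix such an $\eta$, and take $R=\eta R_0$, $\alpha=1$, $\beta=0$ in (L). For small $\kappa>0$ the cycles persist in the invariant plane $Z=0$. They are hyperbolic and attracting in $\mathbb R^3$, because $Z'=-\kappa Z$. Finally, they persist for small $\beta\in(0,\kappa)$. ∎

## 4. Proof of Theorem 1

**Proposition 7.** Let $n\ge3$ be odd. If $\mathcal L_n$ has $\mathcal P$, then so does $\mathcal F_n$.

Put $m=n-1$. The first $m$ sites will form a switch, because $S_m$ sequesters the phosphatase. The last site will be slow. It first ties up kinase, which gives the term $-Y$, and then ties up phosphatase, which gives $+Z$.

### Step 1. A smaller network

Let $T,b,\beta_0,\kappa_0,p_0,\dots,p_{m-1}$ be positive numbers, to be chosen in Step 3. Put
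$$p_m=1,\qquad k_i=p_i/p_{i-1},\qquad \gamma=2\beta_0/\kappa_0,\qquad P(\rho)=\sum_{i=0}^{m-1}p_i\rho^i .$$
Consider the following network, with totals $S_{\rm tot}=T$, $E_{\rm tot}=\gamma\varepsilon$ and $F_{\rm tot}=\varepsilon$.

| Reaction | Rate constants |
|---|---|
| $S_{i-1}+E\to S_i+E\quad(1\le i<m)$ | $k_i/(\gamma\varepsilon^2)$ |
| $S_i+F\to S_{i-1}+F\quad(1\le i<m)$ | $1/\varepsilon^2$ |
| $S_{m-1}+E\to S_m+E$ | $k_m/(\gamma\varepsilon)$ |
| $S_m\overset{F}{\Rightarrow}S_{m-1}$ | $(2/\varepsilon,\ 1/\varepsilon,\ 1/\varepsilon)$ |
| $S_m\overset{E}{\Rightarrow}S_n$ | $(b,\ \kappa_0/2,\ \kappa_0/2)$ |
| $S_n\overset{F}{\Rightarrow}S_m$ | $(1/\varepsilon^2,\ \kappa_0,\ \kappa_0)$ |

Applying (E1) to every reaction in the first three rows gives $\mathcal F_n$. It therefore suffices to prove $\mathcal P$ for this network.

Write $s_i=[S_i]$ for $i<m$, $s=[S_m]$, and
$$[E]=\gamma\varepsilon e,\quad [ES_m]=\gamma\varepsilon y,\quad [F]=\varepsilon f,\quad [FS_m]=\varepsilon v,\quad [FS_n]=\varepsilon z,\quad [S_n]=\varepsilon^2w .$$
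The conservation laws give
$$e=1-y,\qquad f=1-z-v,\qquad s_0=T-s-\sum_{i=1}^{m-1}s_i-\varepsilon(v+\gamma y+z)-\varepsilon^2w .$$
Put $j_i=k_ies_{i-1}-fs_i$ for $1\le i<m$, and $j_m=\varepsilon(k_mes_{m-1}-v)$. The mass-action equations are exactly
$$\begin{aligned}
\dot s&=k_mes_{m-1}-2sf+v+\varepsilon(\beta_0y+\kappa_0z-\gamma bse), &\qquad \varepsilon\dot v&=2(sf-v),\\
\dot y&=bse-\kappa_0y, & \varepsilon\dot s_i&=j_i-j_{i+1}\quad(1\le i<m),\\
\dot z&=wf-2\kappa_0z, & \varepsilon\dot w&=\beta_0y+\kappa_0z-wf .
\end{aligned}$$

Work in the region $0<s<T$, $0<y<1$, $0<z<1$. At $\varepsilon=0$ the fast equations have the positive solution
$$f=\frac{1-z}{1+s},\qquad v=sf,\qquad s_i=(T-s)\frac{p_i\rho^i}{P(\rho)},\qquad w=\frac{\beta_0y+\kappa_0z}{f},$$
where
$$\rho=\frac ef=\frac{(1+s)(1-y)}{1-z}.$$

In the order $v$, $(s_1,\dots,s_{m-1})$, $w$, the fast Jacobian is block triangular. The first and last blocks are $-2(1+s)$ and $-f$. The middle block is the generator of an irreducible birth–death chain on $\{0,\dots,m-1\}$, restricted to vectors of sum zero. So all three blocks are Hurwitz.

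By Lemma 3(b), it suffices to prove $\mathcal P$ for the reduced system
$$\dot s=\frac{f}{P(\rho)}\Big[(T-s)\rho^m-sP(\rho)\Big],\qquad \dot y=bs(1-y)-\kappa_0y,\qquad \dot z=\beta_0y-\kappa_0z. \tag{3}$$

### Step 2. Prescribing the nonlinearity

Let $G(\sigma)=\sum_{i=0}^ng_i\sigma^i$ be any real polynomial with $g_n=-1$. Put
$$q_j=g_0+\dots+g_j,\qquad Q(\sigma)=\sum_{j=0}^{m-1}q_j\sigma^j .$$
Comparing coefficients gives
$$\big(G(1)-s\big)\sigma^m-sQ(\sigma)=G(\sigma),\qquad\text{where }\sigma=1+s. \tag{4}$$

Now take $(R,\alpha,\beta,\kappa)$ from the point or compact arc of parameters that witnesses $\mathcal P$ in $\mathcal L_n$. Put $r=n+1$ and
$$G_\delta(\sigma)=\delta^nR\big((\sigma-r)/\delta\big).$$
This is polynomial in $\delta$. Let $Q_\delta$ be the corresponding polynomial $Q$, with coefficients $q_j(\delta)$.

Since $n$ is odd, $G_0=(r-\sigma)^n$. Its coefficients alternate in sign, starting with a positive one. Their moduli strictly decrease, because
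$$|g_{i+1}/g_i|=\frac{n-i}{(i+1)r}<1 .$$
Hence every $q_j(0)$ is positive. Also $G_0(1)=n^n>n$. Both inequalities persist for small $\delta$. Define the positive constants
$$h=\frac1{rQ_0(r)},\qquad d=n\sum_{j=0}^{m-1}(m-j)\,q_j(0)\,r^j .$$
For example, when $n=3$ we have $Q_0=64+16\sigma$, $G_0(1)=27$, $h=1/512$ and $d=576$.

### Step 3. Rescaling to (L)

For small $\delta>0$, choose
$$\kappa_0=h\kappa\delta^m,\qquad \beta_0=h\beta\delta^m,\qquad b=h\alpha\delta^{2m}/d,\qquad T=G_\delta(1).$$
Define
$$y_*=\frac{bn}{bn+\kappa_0}=\frac{n\alpha\delta^m}{n\alpha\delta^m+d\kappa},\qquad z_*=\frac\beta\kappa\, y_*,\qquad \theta=\frac{1-y_*}{1-z_*},$$
and set $p_j=q_j(\delta)\theta^{m-j}$ for $j<m$. All these parameters are positive and depend smoothly on $(R,\alpha,\beta,\kappa)$.

Introduce new coordinates and a new time $\tau$ by
$$s=n+\delta X,\qquad y=y_*+\delta^nY/d,\qquad z=z_*+\delta^nZ/d,\qquad \tau=h\delta^mt .$$
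Both $y_*$ and $z_*$ have exact order $\delta^{n-1}$. So for small $\delta$, any fixed compact set of values $(X,Y,Z)$ lies in the region of Step 1. Below, a prime denotes $d/d\tau$, and $O(\delta)$ means $\delta$ times a function that is smooth in all variables and parameters up to $\delta=0$.

The last two equations of (3) become exactly
$$Y'=\alpha(1-y)X-\big(\kappa+n\alpha\delta^m/d\big)Y,\qquad Z'=\beta Y-\kappa Z. \tag{5}$$

For the first equation, write $\rho=\theta\sigma u$. Then
$$u-1=\frac{\delta^n}{d}\cdot\frac{(1-y_*)Z-(1-z_*)Y}{(1-z)(1-y_*)}=\frac{\delta^n}{d}\big(Z-Y+O(\delta)\big).$$
Since $P(\rho)=\theta^mQ_\delta(\sigma u)$, we have
$$\dot s=\frac{f}{Q_\delta(\sigma u)}\,K_\delta(s,u),\qquad K_\delta(s,u)=(T-s)(\sigma u)^m-sQ_\delta(\sigma u).$$
By (4), $K_\delta(s,1)=G_\delta(\sigma)=\delta^nR(X)$. In particular $K_0(n,1)=0$, and so
$$\partial_uK_0(n,1)=n\big(mQ_0(r)-rQ_0'(r)\big)=d .$$
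It follows that
$$K_\delta(s,u)=\delta^nR(X)+(u-1)\big(d+O(\delta)\big)=\delta^n\big(R(X)-Y+Z+O(\delta)\big).$$
Finally, $f/Q_\delta(\sigma u)=h+O(\delta)$ and $X'=\dot s/(h\delta^n)$. Therefore
$$X'=R(X)-Y+Z+O(\delta). \tag{6}$$

As $\delta\to0$, the system (5)–(6) converges to (L), with all derivatives, on compact sets. By Lemma 3(a), system (3) has $\mathcal P$ for small $\delta$. Fix such a $\delta$, then take $\varepsilon$ small in Step 1, and then apply (E1). This proves Proposition 7. ∎

**Proof of Theorem 1.** By Propositions 6 and 7, $\mathcal F_3$ has (H) and (C), and $\mathcal F_{4k-1}$ has (O$_k$). Operation (E2) with $(A,U,V)=(S_n,E,F)$ turns $\mathcal F_n$ into $\mathcal F_{n+1}$. So each property passes to all larger $n$. Openness in the parameters follows from Lemma 3(a). ∎

## 5. Proof of Theorem 2

We realise $\mathcal L_3$ in the cascade. The middle layer is the switch, and the bottom layer slowly sequesters $S_2$.

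**A smaller network.** Keep the first four rows of the table in Section 4, with $m=2$ and $\gamma=1$. Let $0<\beta_0<\kappa_0$, and replace the last two rows by the following.

| Reaction | Rate constants |
|---|---|
| $M_0\overset{S_2}{\Rightarrow}M_1$ | $(\beta_0/3,\ \kappa_0-\beta_0,\ \beta_0)$ |
| $M_1+V\to M_0+V$ | $\kappa_0-\beta_0$ |

Take $[V]=1$ and $M_{\rm tot}=M$. Write $y=[S_2M_0]$ and $z=[M_1]$.

Now $e=1$, $f=1-v$ and $s_0=T-s_1-s-y-\varepsilon v$. The fast equations for $v$ and $s_1$ have the same form as in Step 1, and their Jacobian is again Hurwitz. With $\sigma=1+s$, the reduced system is
$$\begin{aligned}\dot s&=\frac{(T-y-s)\sigma^2-sP(\sigma)}{\sigma P(\sigma)}-\dot y,\\ \dot y&=\tfrac13\beta_0\,s\,(M-y-z)-\kappa_0y,\\ \dot z&=\beta_0y-(\kappa_0-\beta_0)z.\end{aligned}\tag{7}$$
It is defined for $s,y,z>0$ with $s+y<T$ and $y+z<M$.

**Rescaling.** Take parameters that witness $\mathcal P$ in $\mathcal L_3$. Let $G_\delta$, $Q_\delta$ and $h$ be as in Step 2 with $n=3$. Choose
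$$P=Q_\delta,\qquad \kappa_0=h\kappa\delta^2,\qquad \beta_0=h\beta\delta^2,$$
$$M_*=\frac{3\alpha\delta^2}{16\beta},\qquad y_*=\frac{\beta M_*}{\kappa},\qquad z_*=\frac{\beta y_*}{\kappa-\beta},$$
$$M=M_*+y_*+z_*,\qquad T=G_\delta(1)+y_* .$$
Put
$$s=3+\delta X,\qquad y=y_*+\delta^3U/16,\qquad z=z_*+\delta^3Z/16,\qquad \tau=h\delta^2t .$$
The numbers $M_*,y_*,z_*$ are positive multiples of $\delta^2$. So for small $\delta$, any fixed compact set of values $(X,U,Z)$ lies in the domain of (7).

The last two equations of (7) become exactly
$$U'=\alpha X-\beta(1+\delta X/3)(U+Z)-\kappa U,\qquad Z'=\beta U-(\kappa-\beta)Z .$$
By (4), the numerator in the first equation is $\delta^3\big(R(X)-\sigma^2U/16\big)$, where $\sigma=4+\delta X$. Also $\dot y=h\delta^5U'/16$. Hence
$$X'=R(X)-U+O(\delta).$$
In the variable $Y=U+Z$, the limit as $\delta\to0$ is exactly (L). By Proposition 6 and Lemma 3, the smaller network has (H), (O$_1$) and (C).

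**Enlargement.** We recover the cascade in three stages.

1. Apply (E1) to the four reactions that have no complex.
2. Apply (E2) at $M_1$, with enzymes $S_2$ and $V$. This adds $M_2$ and completes the bottom layer.
3. Apply (E2) at $E$, with new enzymes $W$ and $I$. This adds $E_0$ and gives the top layer.

The result is the Huang–Ferrell cascade, and Lemma 4 completes the proof. ∎

## 6. Extensions and limits

**Corollary 8.** Theorems 1 and 2 remain true if every reaction is made reversible. Theorem 1 also holds for the random-order distributive mechanism, with all $2^n$ phosphoforms and one complex for each step.

*Proof.* Adding a reaction whose vector already lies in the stoichiometric subspace, with a small rate constant, is a small perturbation on the same class. So Lemma 3(a) proves the first claim.

For the second, start from $\mathcal F_n$, viewed as a maximal chain in the $n$-cube. Attach the missing phosphoforms one at a time by (E2), using the enzymes $(E,F)$ or $(F,E)$. Every remaining conversion $A+U\to B+U$ now has its vector in the stoichiometric subspace. Add these conversions with small rate constants, and apply (E1) to them. ∎

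The parameters constructed here involve widely separated time scales, and I make no claim that they are physiological. The horseshoes are of saddle type, so the theorems do not assert a chaotic attractor. The bound $\lfloor(n+1)/4\rfloor$ is not claimed to be optimal. Whether $\mathcal F_2$ has periodic orbits that do not arise from a Hopf bifurcation is not decided here.
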